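\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\eps}{\varepsilon}

\title{Optimal Upper Bounds on Index Plus Nullity for Bubbling\\ Minimal and CMC Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
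\maketitle

\begin{abstract}
Let $M_k$ be closed embedded minimal or CMC hypersurfaces of dimension $n\geq 2$ which converge to a base together with $J\geq 1$ bubbles. For $n\geq 3$, Workman proved that the index plus nullity of $M_k$ is eventually at most that of the base and the bubbles combined. We settle the remaining dimension $n=2$, and we find in every dimension the largest number, depending only on $n$ and $J$, that can be subtracted from this bound. For minimal hypersurfaces it is $J+1$ if $n=2$, it is $1$ if $n=3$, and it is $0$ if $n\geq 4$. For CMC hypersurfaces it is $2J$ if $n=2$ and $J$ if $n\geq 3$. The ambient metric may vary along the sequence, and examples attain equality for every $n$ and $J$.
\end{abstract}

\bigskip

Let $N$ be a closed Riemannian manifold of dimension $n+1$. For $2\leq n\leq 6$, a sequence $M_k\subset N$ of closed embedded minimal hypersurfaces with bounded area and Morse index subconverges smoothly, possibly with multiplicity, away from finitely many points (Sharp \cite{Sh}). Rescaling near these points produces complete minimal hypersurfaces $\Sigma^1,\ldots,\Sigma^J\subset\R^{n+1}$ of finite total curvature, called bubbles (Chodosh--Ketover--Maximo \cite{CKM}, Buzano--Sharp \cite{BS}). Bourni--Sharp--Tinaglia \cite{BST} developed the same theory for constant mean curvature $H>0$.

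We write $\cN=\ind+\nul$, and we let $\hat M$ be the limit, or base, regarded as an immersion with one sheet for each sheet of the convergence. Negative directions of the limit persist along the sequence (cf.\ \cite{BS,BST}):
\begin{equation}\label{lower}
\ind(\hat M)+\sum_{j=1}^J\ind(\Sigma^j)\leq\liminf_{k\to\infty}\ind(M_k).
\end{equation}
In the other direction, Workman \cite[Theorem 1]{W} proved for $n\geq3$ that
\begin{equation}\label{workman}
\limsup_{k\to\infty}\cN(M_k)\leq\cN(\hat M)+\sum_{j=1}^J\cN(\Sigma^j),
\end{equation}
with a possibly larger base term when the limit is one-sided. His proof uses a Lorentz--Sobolev inequality which fails on surfaces, and the case $n=2$ is left open there.

We prove \eqref{workman} for all $n\geq 2$, and determine by how much it can be improved. The full statement is Theorem \ref{main}, at the end of this introduction. We begin with what it says for minimal surfaces.

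\begin{cor}\label{surfaces}
Let closed embedded minimal surfaces $M_k$ in a closed three-manifold bubble converge, with $J\geq1$ bubbles and multiplicity $m$, to a connected two-sided surface. Then
\[
\limsup_{k\to\infty}\big(\ind(M_k)+\nul(M_k)\big)\leq m-1+\sum_{j=1}^J\big(\ind(\Sigma^j)+\nul(\Sigma^j)-1\big),
\]
where $\nul(\Sigma^j)$ is the dimension of the space of bounded Jacobi fields. For $m=2$ the right-hand side is $3J+1$, and this value is attained.
\end{cor}

Upper semicontinuity of index plus nullity was proved for harmonic maps by Yin \cite{Y}, Da Lio--Gianocca--Rivi\`ere \cite{DGR} and Hirsch--Lamm \cite{HL}, and \cite{W} follows the weighted eigenvalue method of \cite{DGR}. To improve such an inequality one has to find the sign of eigenvalues that tend to zero. This has been studied for particular surfaces obtained by gluing. Kapouleas--Zou \cite{KZ} give index bounds for doublings of gluing type, and compute the index of a symmetric family in $S^3$ by analysing the slidings and scalings of its catenoidal bridges. Mazzeo--Pacard--Pollack \cite{MPP} prove generic nondegeneracy of CMC connected sums in $\R^3$. We use deformations of the same kinds as in \cite{KZ}. Our sequences, however, have no symmetry, and their bubbles need not be catenoids, have comparable sizes, or stay apart.

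\bigskip

The proof has two parts. First, as in \cite{DGR,W}, we show that a weighted $L^2$ norm cannot concentrate on the necks. We use the weight $1+|A|^2$, which is familiar from gluing theory (see \cite{KZ}). The fact that the necks have small slope replaces the Lorentz--Sobolev inequality, and gives \eqref{workman} in all dimensions (Section \ref{sec:weight}). Second, we show that some null directions of the limit become positive along the sequence (Section \ref{sec:positive}):
\begin{itemize}
\item for $n=2$, the translation of each bubble normal to the base;
\item for $H>0$, at least one translation of each bubble tangent to the base;
\item for $H=0$ and $n\leq3$, a dilation which moves the sheets apart and enlarges the largest bubbles.
\end{itemize}
The second item requires that CMC necks do not interact. We prove this in Section \ref{sec:neck} by balancing forces, in the sense of \cite{KKS}. The resulting equations are of the Coulomb type found in \cite{Tr,CS}. The third item compares the distance between the sheets with the size of the bubbles, as Wang--Zhou \cite{WZ} do for a different purpose.

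\begin{thm}\label{main}
Let $n\geq2$, and let $M_k\to(\hat M,\Sigma^1,\ldots,\Sigma^J)$ bubble converge as in Definition \ref{def}, with $J\geq1$. Then
\begin{equation}\label{mainineq}
\limsup_{k\to\infty}\cN(M_k)\leq\cN(\hat M)+\sum_{j=1}^J\cN(\Sigma^j)-d,
\end{equation}
where $d$ is given by
\[
\begin{array}{c|ccc}
 & n=2 & n=3 & n\geq4\\ \hline
H=0 & J+1 & 1 & 0\\
H>0 & 2J & J & J
\end{array}
\]
For every $n\geq2$ and $J\geq1$, and in both rows, some sequence attains equality in \eqref{mainineq}.

If $H>0$, let $D_j$ be the Hessian, at the point where $\Sigma^j$ forms, of the gap between the two branches of the base which it joins. Then, more precisely,
\begin{equation}\label{cmcineq}
\limsup_{k\to\infty}\cN(M_k)\leq\cN(\hat M)+\sum_{j=1}^J(1+\dim\ker D_j)\leq\cN(\hat M)+nJ.
\end{equation}
\end{thm}

For $n\geq3$ our $\nul(\Sigma^j)$ is the weighted nullity of \cite{W}. Thus \eqref{workman} is strict for all CMC hypersurfaces and for minimal hypersurfaces with $n=3$. If $H>0$, $\nul(\hat M)=0$ and each $D_j$ is invertible, then \eqref{lower} and \eqref{cmcineq} give the exact values $\ind(M_k)=\ind(\hat M)+J$ and $\nul(M_k)=0$ for large $k$.

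The base term is also refined. Over a one-sided minimal component of multiplicity $m$, the base $\hat M$ consists of $\lfloor m/2\rfloor$ copies of the two-sided cover and, for odd $m$, one copy of the component itself. The bound of \cite{W} counts $\lceil m/2\rceil$ copies of the cover.

Two limits of the statement should be noted. The number $d$ is optimal as a function of $n$ and $J$; we do not claim this for each prescribed multiplicity. Also, for $n=2$ we use the standard nullity of \cite{MR}. The weighted nullity of \cite{W}, read literally for $n=2$, counts only the Jacobi fields that vanish at infinity. It equals $\nul(\Sigma)-1$ if all bounded Jacobi fields come from rigid motions, as on the catenoid. For such bubbles Theorem \ref{main} gives the literal inequality too, and strictly. For other bubbles we do not decide the literal inequality.

\tableofcontents

\section{Preliminaries}

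Constants are independent of $k$, statements are meant for large $k$, and we pass to subsequences freely. Mean curvature is the trace of the second fundamental form $A$. On $\R^n$ we write $\hat x=x/|x|$, and we put $G=\log|x|$ if $n=2$ and $G=|x|^{2-n}/(2-n)$ if $n\geq3$. Thus $\nabla G=x/|x|^n$. We fix a smooth cutoff $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

\subsection{Bubble Convergence}

\begin{definition}\label{def}
Let $g_k\to g$ smoothly on a closed manifold $N^{n+1}$. Let $M_k\subset(N,g_k)$ be closed embedded hypersurfaces of constant mean curvature $H_k$, where either $H_k=H=0$ or $H_k\to H>0$. We write $M_k\to(\hat M,\Sigma^1,\ldots,\Sigma^J)$ if the following hold.
\begin{enumerate}
\item There are an immersion $\iota$ of a closed, possibly disconnected, manifold $\hat M$ and a finite set $\cI\subset N$ such that, away from $\cI$, $M_k$ is a normal graph over $\iota$ tending to zero locally smoothly. All branches of $\iota$ through $y\in\cI$ have the same tangent plane $\Pi_y$. If $H=0$, then $\iota$ covers an embedded hypersurface $M_\infty$.
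\item There are points $p_j=p_{j,k}\in M_k$ converging to $y_j\in\cI$, and scales $r_j=r_{j,k}\to0$, with the following property. For each large $R$, the components $\Sigma_k^{j,R}$ of $M_k\cap B_{Rr_j}(p_j)$ through $p_j$ are eventually disjoint, and after rescaling by $1/r_j$ they converge smoothly to $\Sigma^j\cap B_R(0)$. Each $\Sigma^j$ is a connected, non-planar, properly embedded minimal hypersurface of $\R^{n+1}$ with $\int|A|^n<\infty$.
\item Given $\eps>0$, if $\delta$ is small, $R$ is large, and then $k$ is large, each component of the neck
\[
U_k(\delta,R)=(M_k\cap B_\delta(\cI))\setminus\textstyle\bigcup_j\overline{\Sigma_k^{j,R}}
\]
is a graph of slope at most $\eps$ over a domain in $\Pi_y$, in normal coordinates at the corresponding $y\in\cI$.
\end{enumerate}
\end{definition}

This includes the convergence of \cite[Definition 2]{W} whenever the bubbles have finite total curvature, as bubbles of finite index do for $n\leq6$ \cite{FC,Ty}. Indeed, point 3 is \cite[Remark 1]{W}, which goes back to \cite[Lemma 4.1]{BS} and \cite[Lemma 5.6]{BST}. The manifold $\hat M$ is obtained by separating the graphs in the convergence. These are ordered by height near $\cI$, so no branching occurs.

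Each bubble is regular at infinity \cite{An,Sch}, and has at least two ends. By point 3 the ends are parallel to $\Pi_{y_j}$, so they are graphs
\begin{equation}\label{end}
t=b+aG(x)+O(|x|^{1-n}),
\end{equation}
with the corresponding bounds on derivatives.

We call the components of the neck \emph{sheets}, and we take the pattern in which bubbles are attached to sheets to be independent of $k$. A sheet is a graph over a nearly round ball, with one nearly round hole for each bubble end attached to it. Different ends of a bubble lie on different sheets. When working with graphs, we also write $p_j$ for the projection of $p_j$. As $R$ is arbitrary in point 2, two bubbles attached to the same sheet satisfy
\begin{equation}\label{apart}
|p_i-p_j|/(r_i+r_j)\to\infty.
\end{equation}

We \emph{fill} a sheet by interpolating, on $2Rr_j\leq|x-p_j|\leq3Rr_j$, between its graph function and one of the values it takes there, and using that constant further inside. The filled sheet is a graph of slope at most $C(n)\eps$ over a whole ball. On each of the patches $|x-p_j|\leq 3Rr_j$ it converges smoothly after rescaling, and so satisfies $|A|\leq C/r_j$ there.

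Finally, we call $g_k$-normal coordinates $(x,t)\in\R^n\times\R$ \emph{admissible} at $y$ if their centres tend to $y$ and their frames tend to a fixed frame in which $\Pi_y=\{t=0\}$.

\subsection{Stability Operator, Index and Nullity}

Let $L=\Delta+|A|^2+\Ric(\nu,\nu)$ and
\[
Q(f,f')=\int\nabla f\cdot\nabla f'-(|A|^2+\Ric(\nu,\nu))ff',\qquad Q(f)=Q(f,f).
\]
These act on normal sections, which we write as functions using a local unit normal $\nu$. The index and nullity of $M_k$ and $\hat M$ are those of $Q$, with no volume constraint.

For a bubble $\Sigma$, let $\cH(\Sigma)$ be the completion of $C_c^\infty(\Sigma)$ for the squared norm $\int|\nabla f|^2+|A|^2f^2$. If $n\geq3$, it consists of the $f\in L^{2n/(n-2)}$ with $\nabla f\in L^2$. By Hardy's inequality on the ends, this is the weighted space of \cite{W}. If $n=2$, it is $W^{1,2}$ of the conformal compactification, and the Jacobi fields in it are the bounded ones \cite{FC,MR}. In both cases the form $\int|A|^2f^2$ is compact. We define $\ind(\Sigma)$ and $\nul(\Sigma)$ as the index and nullity of $Q$ on $\cH(\Sigma)$. Since points have zero capacity in $\hat M$, inequality \eqref{lower} follows by transplanting compactly supported sections.

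The catenoid $\mathcal C$ has index one \cite{FC,TZ}. Its null space consists of the translations orthogonal to the axis, together with the axial translation when $n=2$:
\begin{equation}\label{catenoid}
\nul(\mathcal C)=n\quad(n\geq3),\qquad\nul(\mathcal C)=3\quad(n=2).
\end{equation}
To see this, expand in spherical harmonics. In degree $0$ the solutions are the axial translation, which is odd and tends to $\pm1$, and the dilation, which is even. The latter is unbounded if $n=2$ and has a nonzero limit if $n\geq3$. In degree $1$ the translations have a positive decaying radial factor, and the rotations are unbounded. The positive solution makes $Q$ nonnegative in degree $1$, and hence positive in all higher degrees.

We shall use three more standard facts. The monotonicity formula gives $|M_k\cap B_s|\leq Cs^n$. The Sobolev inequality \cite{HS} gives
\begin{equation}\label{sobolev}
\|f\|_{L^{\bar p}(M_k)}\leq C\|f\|_{W^{1,2}(M_k)},
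\end{equation}
where $\bar p=2n/(n-2)$ if $n\geq3$ and $\bar p=8$ if $n=2$. Lastly, flowing $M_k$ along a vector field $Z$ changes its mean curvature in the same way as varying the metric by the Lie derivative $\mathcal L_Zg_k$. Hence
\begin{equation}\label{killing}
|L\langle Z,\nu\rangle|\leq C\big(|A|\,|\mathcal L_Zg_k|+|\nabla\mathcal L_Zg_k|\big).
\end{equation}

\section{The Weighted Norm}\label{sec:weight}

On $M_k$ we use the norm $\|f\|_k^2=\int|\nabla f|^2+(1+|A|^2)f^2$.

\subsection{Strict Stability of the Neck}

Near each $y\in\cI$ choose unit vector fields $E=E_k$, bounded in $C^2$, such that $E(y)$ tends to a normal of $\Pi_y$. Put $\psi=\langle E,\nu\rangle$. Then $\psi^2$ is close to $1$ on the neck, and by \eqref{killing},
\begin{equation}\label{psi}
|\nabla\psi|+|L\psi|\leq C(1+|A|).
\end{equation}

\begin{lem}\label{neck}
Given $\eta>0$, if $\delta$ is small, $R$ is large and then $k$ is large, every $f\in W^{1,2}(M_k)$ satisfies
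\[
\int_{U_k(\delta,R)}(1+|A|^2)f^2\leq\eta\|f\|_k^2.
\]
\end{lem}

\begin{proof}
Let $z=1-\psi^2=|E^\top|^2$. Then $|\nabla\psi|\leq\sqrt z\,|A|+C$ and $|\nabla z|\leq C\sqrt z\,(1+|A|)$. Where $z\leq1/10$, \eqref{psi} gives
\[
\Delta z\geq2\psi^2|A|^2-2|\nabla\psi|^2-C(1+|A|)\geq|A|^2-C.
\]
For small $\eta'>0$ choose a logarithmic cutoff $0\leq\beta(z)\leq 1$ with $|z\beta'|\leq\eta'$, which vanishes for $z\geq\eta'^2$ and equals $1$ on some interval $[0,z_0]$, $z_0>0$. Let $\varphi=f\chi(\operatorname{dist}(\cdot,\cI)/\delta_0)$. Multiplying by $\beta(z)\varphi^2$ and integrating by parts,
\begin{align*}
\int\beta(1+|A|^2)\varphi^2&\leq C\int\varphi^2+\int|\beta'||\nabla z|^2\varphi^2+2\beta|\nabla z||\varphi||\nabla\varphi|\\
&\leq C\int_{B_{2\delta_0}(\cI)}f^2+C\eta'\delta_0^{-2}\|f\|_k^2.
\end{align*}
By \eqref{sobolev} and H\"older's inequality, the first term is at most $\frac\eta2\|f\|_k^2$ for small $\delta_0$. We then choose $\eta'$ so that the second is too. By point 3 of Definition \ref{def}, the neck lies in $\{z\leq z_0\}\cap B_{\delta_0}(\cI)$.
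\end{proof}

For $n=2$, taking $f$ to be a cutoff equal to $1$ near $\cI$ shows that $\int_{M_k}|A|^2\leq C$.

\subsection{Convergence on the Base and the Bubbles}\label{sec:limits}

Let $\cH=W^{1,2}(\hat M)\oplus\bigoplus_j\cH(\Sigma^j)$, where the first summand has squared norm $\int|\nabla f|^2+(1+|A|^2)f^2$. Let $Q_\infty$ be the direct sum of the forms $Q$. Its index plus nullity is
\[
\cN_\infty=\cN(\hat M)+\textstyle\sum_j\cN(\Sigma^j).
\]
Write $Q_\infty=\|\cdot\|^2-K_\infty$, and $Q=\|\cdot\|_k^2-K_k$ on $M_k$. Then $K_\infty$ is compact, and $K_k(f)=\int(1+2|A|^2+\Ric(\nu,\nu))f^2$.

Suppose $\|f_k\|_k\leq1$. Consider $f_k$ on the base, and $r_j^{n/2-1}f_k$ on the rescaled bubbles. These sequences are bounded in $W^{1,2}_{\rm loc}$; on a bubble this follows from Poincar\'e's inequality, as $A\not\equiv0$. So they subconverge, weakly in $W^{1,2}_{\rm loc}$ and strongly in $L^2_{\rm loc}$, to some $f=(f^0,f^1,\ldots,f^J)$. We have $f\in\cH$ and $\|f\|\leq1$, using for $n\geq3$ the scale invariant bound \eqref{sobolev}. By Lemma \ref{neck},
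\begin{equation}\label{Klimit}
K_k(f_k)\to K_\infty(f).
\end{equation}

\begin{proposition}\label{coercive}
There are $c>0$ and subspaces $W_k\subset W^{1,2}(M_k)$ of codimension at most $\cN_\infty$ on which $Q\geq c\|\cdot\|_k^2$. In particular, \eqref{workman} holds for all $n\geq2$.
\end{proposition}

\begin{proof}
As $K_\infty$ is compact, there are $\cN_\infty$ bounded functionals $l_a$ such that $Q_\infty+\sum l_a^2$ is coercive on $\cH$. This is an open condition. So we may take each $l_a$ to be integration against smooth sections with compact support in $\hat M\setminus\iota^{-1}(\cI)$ and in the bubbles, since such functionals separate points and are therefore dense. Transplant the $l_a$ to $M_k$ with the scaling above, and let $W_k$ be their common kernel.

If the claim fails, there are $f_k\in W_k$ with $\|f_k\|_k=1$ and $\limsup Q(f_k)\leq0$. Their limit satisfies $l_a(f)=0$ for all $a$, and $K_\infty(f)\geq1\geq\|f\|^2$ by \eqref{Klimit}. Thus $f\neq0$ and $Q_\infty(f)\leq0$, a contradiction.
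\end{proof}

\section{The Shape of the Neck}\label{sec:neck}

This section is needed only when $H>0$.

\subsection{Curvature Asymptotics}

Fix a sheet at $y\in\cI$. Let $\bB$ be the Hessian at $y$ of the graph function of the branch of $\iota$ to which it converges. Sums in this subsection run over the bubbles attached to the sheet, and $a_j$ is the coefficient in \eqref{end} of the attached end. Put
\[
q_j=r_j^{n-1},\qquad\Theta(x)=1+\sum_jq_j|x-p_j|^{-n}.
\]

\begin{proposition}\label{expansion}
On the sheet, $|A|\leq C\Theta$. If $u$ is its graph function in admissible coordinates, and $x_k\to0$ with $|x_k-p_j|/r_j\to\infty$ for each attached bubble, then
\[
\nabla^2u(x_k)=\bB+\sum_ja_jq_j\nabla^2G(x_k-p_j)+o(\Theta(x_k)).
\]
\end{proposition}

\begin{proof}
Fill the sheet in $U_k(2\delta,R)$, where the slope is at most $\eps$ and $\delta$ is small in terms of $\eps$. Let $K=1+\sup|A|/\Theta$, taken over the filled sheet. By smooth convergence, $|A|/\Theta$ is bounded outside $B_{\delta/4}(y)$ and within distance $6Rr_j$ of each $p_j$.

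Take any other point of the sheet, and use normal coordinates centred there in which the tangent plane is horizontal. The filled sheet is a graph of slope at most $C\eps$ over $|x|\leq\delta$, with $u(0)=0$ and $\nabla u(0)=0$. The metric along it is Euclidean up to $O(|x|^2)$. So the mean curvature equation, in divergence form, is
\[
\Delta u=\pm H_k+\operatorname{div}Z+e+\sum_j\mu_j,\qquad|Z|\leq C(n)|\nabla u|^3+C|x|^2,\quad|e|\leq C|x|.
\]
Here $\mu_j$ is supported in the $j$th patch and $\int|\mu_j|\leq Cq_j$.

Let $\Gamma=\chi(2|x|/\delta)G/|S^{n-1}|$, with $G$ replaced by $\log(|x|/\delta)$ if $n=2$. Then $\Delta\Gamma$ is the Dirac mass at $0$ minus a smooth function $\kappa$. This function is supported in $\delta/2\leq|x|\leq\delta$, with $\int\kappa=1$ and $\int|\kappa|\leq C(n)$. Applying this to $\nabla^2u$ and integrating by parts gives
\begin{equation}\label{rep}
\nabla^2u(0)=\int\kappa\nabla^2u+\sum_j\int\mu_j\nabla^2\Gamma+O(\delta+I),\qquad I=\int_{|x|\leq\delta}\frac{|\nabla u|^3}{|x|^{n+1}}.
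\end{equation}

To estimate $I$, join $0$ to $x$ by $J+1$ isosceles broken lines with equally spaced base angles in $[0,\pi/4]$. For small $c=c(J)$, each $p_j$ violates the condition $|z-p_j|\geq c\min(|z|,|z-x|)$ at points $z$ of at most one of these lines. Choose a line on which it holds for every $j$. Then $|z-p_j|\geq c'(|z|+|p_j|)$ on its first half, and $|z-p_j|\geq c'(|z-x|+|x-p_j|)$ on its second half. Integrating $|\nabla^2u|\leq CK\Theta$ along the line,
\[
|\nabla u(x)|\leq CK\Big(|x|\Theta(0)+\sum_jq_j|x-p_j|^{1-n}\mathbf 1_{\{|x-p_j|\leq|p_j|/2\}}\Big).
\]
Together with $|\nabla u|\leq C\eps$, this yields
\begin{equation}\label{I}
I\leq C\int_0^\infty\min(\eps,K\Theta(0)s)^3\frac{ds}{s^2}+C\eps^2K\sum_jq_j|p_j|^{-n}\leq C(n,J)\eps^2K\Theta(0).
\end{equation}
The other terms in \eqref{rep} are at most $C(\delta,R)\Theta(0)$. Hence $K\leq C(\delta,R)+C(n,J)\eps^2K$, and fixing $\eps$ small proves the first claim.

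For the second, keep the filling, centre the coordinates at the point over $x_k$, and let $\eps'>0$. Choose $\delta'\leq\eps'$ and $R'$ so that the slope is at most $\eps'$ on $|x|\leq\delta'$ outside the balls $|x-p_j|\leq R'r_j$. Use \eqref{rep} with $\delta'$ in place of $\delta$. These balls contribute $O(r_j^n|p_j|^{-n-1})=o(\Theta(0))$ to $I$, and the rest contributes $O(\eps'^2\Theta(0))$, as in \eqref{I}. Also $\int\kappa\nabla^2u=\bB+O(\delta')+o(1)$. Finally, $q_j^{-1}\int\mu_j$ tends to the flux $|S^{n-1}|a_j$ of the end. As $\eps'$ is arbitrary, the formula holds in these coordinates. A change of admissible coordinates tends to the identity in $C^2$, so it only affects the error term.
\end{proof}

\subsection{Separation of CMC Necks}

Let $H>0$, and let $C_k$ be a component of $M_k\cap B_\delta(y)$ which contains a bubble. We first recall its structure (cf.\ \cite{BST}). It separates the ball into two regions, so the mean curvature vectors of its sheets point alternately up and down. The limits of these sheets are ordered and tangent at $y$. The traces $\pm H$ of their Hessians are therefore nondecreasing with height. It follows that there are exactly two sheets $u^-<u^+$, and that their limiting Hessians satisfy
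\begin{equation}\label{D}
D\coloneqq\bB^+-\bB^-\geq0,\qquad\operatorname{tr}D=2H>0.
\end{equation}
Every bubble in $C_k$ has two ends, so is a catenoid \cite{Sch}. We may take $p_j$ to be its centre and $r_j$ its waist radius. Then $a_j=\pm1$ on $u^\pm$.

With indices running over the bubbles in $C_k$, put
\[
\ell_{ij}=|p_i-p_j|,\qquad\Lambda=\max\Big\{1,\max_{i\neq j}q_i\ell_{ij}^{-n}\Big\},\qquad s_j=(q_j/\Lambda)^{1/n}.
\]
Thus $s_j\leq\ell_{ij}$ for $i\neq j$. Suppose $\Lambda r_j\to0$, and write $s=s_j$. Then $s/r_j\to\infty$ and $\Lambda s\to0$. Integrating the expansion in Proposition \ref{expansion} gives vectors $\alpha^\pm\to0$ such that
\begin{equation}\label{slopes}
\nabla u^\pm(p_j+sx)=\alpha^\pm+\Lambda s\big(\pm\nabla G(x)+O(|x|)+o(1)\big)
\end{equation}
locally uniformly in $0<|x|\leq1/2$.

\begin{lem}\label{balance}
If $\Lambda r_j\to0$, then $\alpha^+-\alpha^-=o(\Lambda s)$.
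\end{lem}

\begin{proof}
A change of admissible coordinates alters $\alpha^+-\alpha^-$ by $o(|\alpha^+-\alpha^-|+\Lambda s)$. So we may centre the coordinates at $p_j$ and rotate them to make $\alpha^-=0$. Write $\alpha=\alpha^+$, $\eta=|\alpha|+\Lambda s$ and $q=q_j=\Lambda s^n$.

Fix a small $\eps>0$, put $\sigma=\eps s$, and apply the first variation formula on $C_k\cap\{|x|\leq\sigma\}$ to the horizontal coordinate fields. Replacing $g_k$ by the Euclidean metric costs $O(\sigma^{n+1})$. By the divergence theorem, the mean curvature term has size
\[
H_k\Big|\int_{|x|=\sigma}(u^+-u^-)\hat x\Big|\leq C\sigma^n(|\alpha|+\Lambda s\eps^{1-n}).
\]
Both are at most $C\eps q\eta$. The conormal terms therefore satisfy
\[
\Big|\sum_\pm\int_{|x|=\sigma}\mathbb T(\nabla u^\pm)\hat x\Big|\leq C\eps q\eta,\qquad\mathbb T(p)=\sqrt{1+|p|^2}\,\mathrm{Id}-\frac{p\otimes p}{\sqrt{1+|p|^2}}.
\]
The constant matrices $\mathbb T(\alpha^\pm)$ contribute nothing. After subtracting them, we may replace $\mathbb T$ by its quadratic part $\frac12|p|^2\mathrm{Id}-p\otimes p$, with error $o(q\eta)$. Now insert \eqref{slopes}. The terms quadratic in $\nabla G$ integrate to zero by symmetry. Those bilinear in $\alpha$ and $\nabla G$ give $-|S^{n-1}|q\alpha$. The rest is $(O(\eps)+o(1))q\eta$. Thus $\limsup|\alpha|/\eta\leq C\eps$ for every $\eps$.
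\end{proof}

\begin{proposition}\label{separation}
For $i\neq j$ we have $q_i\ell_{ij}^{-n}\to0$. Hence $s_j=q_j^{1/n}=o(\ell_{ij})$, and in suitable admissible coordinates centred at $p_j$,
\begin{equation}\label{profile}
s_j^{-1}\nabla u^\pm(s_jx)\to\pm\nabla G(x)+\bB^\pm x\quad\text{in }C^\infty_{\rm loc}(\R^n\setminus\{0\}).
\end{equation}
\end{proposition}

\begin{proof}
Suppose the first claim fails. We may assume that $D/\Lambda\to D'\geq0$ and that all ratios $q_i\ell_{ij}^{-n}/\Lambda$ converge. Among the ordered pairs for which the limit is positive, choose $(i,i')$ with $\ell=\ell_{ii'}$ largest. By \eqref{apart}, $\Lambda\ell\leq C(r_i/\ell)^{n-1}\to0$.

Call $j$ \emph{near} if $|p_j-p_i|=O(\ell)$. If $j$ is not near, then $q_j\ell_{ij}^{-n}=o(\Lambda)$ by the choice of $\ell$. If $j$ is near, then $s_j=O(\ell)$ and $r_j=o(\ell)$, so Lemma \ref{balance} applies to it. The near points $(p_j-p_i)/\ell$ converge to a finite set $\{z_a\}$ with at least two elements. Let $m_a$ be the limit of $\sum(s_j/\ell)^n$, summed over the points which converge to $z_a$. These numbers are finite and nonnegative, and the one that includes $i$ is positive.

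Consider $\Phi_k(x)=(\Lambda\ell)^{-1}(\nabla u^+-\nabla u^-)(p_i+\ell x)$. For near $j$, remove the ball of radius $s_j/(4\ell)$ about $(p_j-p_i)/\ell$; these balls are disjoint. On bounded parts of the complement, $|\nabla\Phi_k|\leq C$ by Proposition \ref{expansion}. On the boundary of the $j$th ball, $|\Phi_k|\leq Cs_j/\ell$ by Lemma \ref{balance}. By Proposition \ref{expansion} again, $\Phi_k$ subconverges away from the $z_a$ to
\[
\Phi(x)=\Phi_0+D'x+2\sum_am_a\nabla G(x-z_a),\qquad\Phi_0\in\R^n.
\]
Moreover, $\Phi(x)=2m_a\nabla G(x-z_a)+O(|x-z_a|)$ near each $z_a$. If $m_a=0$, this follows from the two bounds just stated. If $m_a>0$, then $s_j\leq\min_{j'\neq j}\ell_{jj'}$ shows that only one point converges to $z_a$, and we use \eqref{slopes} and Lemma \ref{balance}. Thus
\[
\Phi_0+D'z_a+2\sum_{b\neq a}m_b\frac{z_a-z_b}{|z_a-z_b|^n}=0\quad\text{for every }a.
\]
Let $z_1,z_2$ realise the diameter of $\{z_a\}$. Subtract their equations and take the inner product with $z_1-z_2$. The $D'$ term is nonnegative. Also $(z_1-z_b)\cdot(z_1-z_2)>0$ for $b\neq1$, and likewise with $1$ and $2$ exchanged. Hence every $m_b$ vanishes, a contradiction.

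So $\Lambda=1$ eventually. Proposition \ref{expansion} and Lemma \ref{balance} now give \eqref{profile}, after a rotation which makes $\alpha^-=0$. The higher derivatives converge by interior elliptic estimates.
\end{proof}

\section{Positive Directions}\label{sec:positive}

We call a sequence of subspaces of $W^{1,2}(M_k)$, each with a norm $|\cdot|_*$, \emph{$(c,\theta)$-positive} if, for large $k$, its elements $v$ satisfy
\begin{equation}\label{positive}
Q(v)\geq c|v|_*^2,\qquad|Q(v,f)|\leq\theta|v|_*\|f\|_k\quad\text{for all }f\in W^{1,2}(M_k).
\end{equation}
In each construction below, $\theta>0$ is arbitrary and $c>0$ is independent of $\theta$. We use the identity
\begin{equation}\label{product}
Q(\zeta\psi,f)=\int\nabla\zeta\cdot(\psi\nabla f-f\nabla\psi)-\int\zeta fL\psi,
\end{equation}
which follows from integration by parts.

\subsection{Translations Normal to the Base}

Let $n=2$. Consider the continuous functions $\zeta$ on $M_k$ which vanish outside $B_\delta(\cI)$, are constant on each $\Sigma_k^{j,R}$, and are harmonic on $U_k(\delta,R)$. Let $X_k$ be the $J$-dimensional space of the sections $\zeta\psi$, with $|\zeta\psi|_*=\|\nabla\zeta\|_2$.

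\begin{proposition}\label{normal}
If $\delta$ is small and $R$ is large, then $X_k$ is $(\frac12,\theta)$-positive.
\end{proposition}

\begin{proof}
Normalise $\|\nabla\zeta\|_2=1$. Near $y$ we have $\Delta\operatorname{dist}(\cdot,y)^2\geq2$. Testing this with $\zeta^2$, and then using \eqref{sobolev}, gives
\begin{equation}\label{zeta}
\|\zeta\|_2\leq C\delta,\qquad\|\zeta\|_8\leq C,\qquad\|\zeta\|_4^2\leq C\delta^{1/2}.
\end{equation}
By \eqref{product}, \eqref{psi} and $\int|A|^2\leq C$, we get $Q(\zeta\psi)\geq\int\psi^2|\nabla\zeta|^2-C\delta^{1/2}\geq\frac12$.

Let $\|f\|_k=1$. As $\nabla\zeta$ is supported on the neck, \eqref{product} and Lemma \ref{neck} give
\[
|Q(\zeta\psi,f)|\leq\Big|\int\nabla\zeta\cdot\nabla(\psi f)\Big|+C\sqrt\eta+C\delta.
\]
It remains to show that the integral tends to zero for fixed $\delta$ and $R$. As $\zeta$ is harmonic on the neck, we may multiply $\psi f$ by a cutoff which equals $1$ on the boundary of the neck and vanishes on $U_k(\delta/2,2R)$. The product has bounded Dirichlet energy, by the local bounds in Section \ref{sec:limits}. So it suffices that $\nabla\zeta\to0$ in $L^2$ on the collars $U_k(\delta,R)\setminus U_k(\delta/2,2R)$.

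On a given collar, subtract the boundary value of $\zeta$, and rescale if the collar adjoins a bubble. By elliptic estimates, $\zeta$ subconverges smoothly up to that boundary. The limit is a harmonic function on a punctured disc or on an end of a bubble, with finite energy and zero boundary values. An end is conformally a punctured disc, so in both cases the singularity is removable and the limit is zero.
\end{proof}

\subsection{Translations Tangent to the Base}

\begin{proposition}\label{tangent}
Let $H>0$. There are $(c,\theta)$-positive spaces $Y_k$ of dimension $\sum_j\operatorname{rank}D_j$. If $n=2$, they can be chosen so that in addition
\begin{equation}\label{cross}
|Q(v,v')|\leq\theta|v|_*|v'|_*\quad\text{for }v\in Y_k,\ v'\in X_k.
\end{equation}
\end{proposition}

\begin{proof}
Fix $j$, write $s=s_j$, and use the coordinates of \eqref{profile}. For a unit vector $e\in\R^n$ let $v_e=\langle\partial_e,\nu\rangle$, where $\nu$ points into the gap between the sheets. On the two sheets,
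\[
s^{-1}v_e(sx)\to\partial_eG\pm l^\pm,\qquad l^\pm(x)=\bB^\pm(e,x).
\]
Fix a small $\eps>0$. On $C_k\cap\{|x|\leq2s/\eps\}$ we have $|Lv_e|\leq C$, by \eqref{killing} and Proposition \ref{expansion}, since $\mathcal L_{\partial_e}g_k$ vanishes at $p_j$. Define $w=v_e$ on the core $C_k\cap\{|x|\leq\eps s\}$, and
\[
w=\chi(\eps|x|/s)\Big(v_e\mp\big(1-\chi(|x|/(\eps s))\big)l^\pm\Big)
\]
on the annuli $\Omega^\pm=\{\eps s\leq|x|\leq2s/\eps\}$ of the two sheets. Put $w=0$ elsewhere. On $\Omega^\pm$ we have $s^{-1}w(sx)\to\Psi^\pm$ and $s(Lw)(sx)\to\Delta\Psi^\pm$ uniformly, where
\[
\Psi^\pm=\chi(\eps|x|)\,\partial_eG\pm\chi(|x|/\eps)\,l^\pm.
\]

The integral of $|w|$ over the core is $o(s^n)$, by point 3 of Definition \ref{def}. Also $\int\partial_eG\,\Delta\varphi=-|S^{n-1}|\partial_e\varphi(0)$ for $\varphi\in C_c^\infty(\R^n)$. Therefore
\begin{equation}\label{value}
s^{-n}Q(w)\to-\sum_\pm\int_{|x|\geq\eps}\Psi^\pm\Delta\Psi^\pm=|S^{n-1}|D_j(e,e)+O(\eps^n).
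\end{equation}

We next estimate $Q(w,f)=-\int fLw$. First, $\int_{\Omega^\pm}Lw=O(s^n)$ for fixed $\eps$. Indeed, up to sign and an error $O(s^n)$, this integral is the Euclidean flux
\[
\int_{|x|=\eps s}\hat x\cdot\nabla\partial_eu^\pm=\int_{|x|=\eps s}(\hat x\cdot e)\Delta u^\pm,
\]
and $\Delta u^\pm=\pm H_k+O(s)$ on this sphere. (To see the equality, extend $u^\pm$ smoothly inside and integrate $\Delta\partial_eu^\pm$.) Let $f^\pm$ be the mean of $f$ on $\Omega^\pm$. The core and the terms $f^\pm\int_{\Omega^\pm}Lw$ then contribute at most
\[
C(\eps)s^{n/2}\|f\|_{L^2(C_k\cap\{|x|\leq2s/\eps\})}=o(s^{n/2})\|f\|_{\bar p}.
\]
For the terms $\int_{\Omega^\pm}(f-f^\pm)Lw$ we use Poincar\'e's inequality. The function $\Delta\Psi^\pm$ is odd and is supported in two dyadic annuli, on which it is $O(\eps^{-1})$ and $O(\eps^{n+1})$ respectively. We obtain
\begin{equation}\label{dual}
s^{-n/2}|Q(w,f)|\leq(C\eps^{n/2}+o(1))\big(\|\nabla f\|_{L^2(\Omega^+\cup\Omega^-)}+\|f\|_{\bar p}\big).
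\end{equation}
The last factor is at most $C\|f\|_k$. If $n=2$ and $f=\zeta\psi\in X_k$, it is at most $C\|\nabla\zeta\|_2$, by \eqref{zeta} and because $|\nabla\psi|\leq C(\eps)$ on the shrinking sets $\Omega^\pm$.

The section $w=w_{j,e}$ depends linearly on $e$. The supports for different $j$ are disjoint by Proposition \ref{separation}. Let $Y_k$ consist of the sums $\sum_jw_{j,e_j}$ with $e_j\perp\ker D_j$, with squared norm $\sum_js_j^n|e_j|^2$. For small $\eps$, the claims follow from \eqref{D}, \eqref{value} and \eqref{dual}.
\end{proof}

\subsection{The Dilation}

\begin{proposition}\label{dilation}
Let $H=0$, $n\in\{2,3\}$ and $J\geq1$, and let $M_k$ be connected. Along a subsequence there are one-dimensional $(c,\theta)$-positive spaces $Y_k$. If $n=2$, then \eqref{cross} holds too, provided $X_k$ is defined with a suitable $E$, with $\delta$ small and with $R$ large.
\end{proposition}

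\begin{proof}
\emph{Step 1: a reference hypersurface.} Suppose first that $M_\infty$ is two-sided. Away from $\cI$, $M_k$ consists of $m\geq2$ ordered graphs. By Harnack's inequality, the normalised difference of two of them converges to a positive Jacobi field on $M_\infty\setminus\cI$. So $M_\infty$ is stable, as in \cite{Sh}. Let $\phi>0$ be its first eigenfunction, with $\int\phi^2=1$ and $L\phi=-\lambda\phi$, $\lambda\geq0$.

We give the mean curvature of a graph the sign for which its linearisation is $L$. As $L$ is invertible on $\phi^\perp$, the implicit function theorem foliates a fixed neighbourhood of $M_\infty$ by graphs $S_{k,\sigma}$ of functions in $\sigma\phi+\phi^\perp$, whose $g_k$-mean curvature is $\kappa_k(\sigma)\phi$. Here $\kappa_k'(\sigma)\to-\lambda$ as $k\to\infty$ and $\sigma\to0$. Let $\sigma^-<\sigma^+$ label the lowest and highest leaves meeting $M_k$. Comparison at the contact points gives $\kappa_k(\sigma^-)\leq0\leq\kappa_k(\sigma^+)$. Hence $\lambda=0$, and some leaf $S_k$ between these two is minimal. It meets $M_k$, which is connected, and $S_k\to M_\infty$ smoothly.

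If $M_\infty$ is one-sided, we lift to the double cover of a tubular neighbourhood. If the lift of $M_k$ is disconnected, we work with one of its two components, each isometric to $M_k$. If it is connected, we take $S_k=S_{k,0}$. The deck transformation sends $S_{k,\sigma}$ to $S_{k,-\sigma}$, so this leaf is minimal and meets the lift. With invariant cutoffs, the normal section constructed below is then invariant, and it descends to $M_k$.

Let $t$ be the signed distance to $S_k$, and let $E$ be its ambient gradient. Put $\psi=\langle E,\nu\rangle$ and $T=\nabla^{M_k}t$, so that $\psi^2+|T|^2=1$. Let $r=\max_jr_j$. Call a bubble \emph{small} if $r_j/r\to0$, and \emph{large} otherwise. After dilating the large $\Sigma^j$, we may assume that $r_j=r$ for them.

\medskip
\emph{Step 2: estimates for the height.} Put $\bar h=r^{3/4}$ if $n=2$ and $\bar h=r$ if $n=3$. We claim that
\begin{equation}\label{height}
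\sup_{M_k}|t|\leq C\bar h,\qquad\int_{M_k}|T|^3\leq Cr^n.
\end{equation}
Filling the sheets gives $m$ graphs $u_i$ over all of $S_k$, with slope as small as we wish. Their mean curvatures $\mu_i=\cM(u_i)$ satisfy $\|\mu_i\|_p\leq Cr^{n/p-1}$ for $p\leq n$. As $\cM(0)=0$, we can write $\cM(u_i)=P_iu_i$, where $P_i$ is a linear operator with bounded coefficients. Its principal coefficients are uniformly close to those of $\Delta$, and $P_i\to L$ away from $\cI$. By the $L^p$ theory for $\Delta$ and a perturbation argument, $P_i-\lambda_0\colon W^{2,p}\to L^p$ is uniformly invertible for a large fixed $\lambda_0$ and $8/7\leq p\leq4$.

Write $u_i=\bar u_i+w_i$, where $(P_i-\lambda_0)w_i=\mu_i$ and $(P_i-\lambda_0)\bar u_i=-\lambda_0u_i$. With $h=\max_i\|u_i\|_\infty$,
\begin{equation}\label{split}
\|\bar u_i\|_{W^{2,4}}\leq Ch,\qquad\|w_i\|_{W^{2,p}}\leq Cr^{n/p-1}\quad(8/7\leq p\leq n).
\end{equation}
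It follows that $\|w_i\|_\infty\leq C\bar h$. For $n=2$, take $p=8/7$. For $n=3$, take $p=6/5$ to get $\|w_i\|_{W^{1,2}}\leq Cr^{3/2}$, and use Agmon's inequality $\|w\|_\infty^2\leq C\|w\|_{W^{1,2}}\|w\|_{W^{2,2}}$.

If $h/\bar h\to\infty$, then each $u_i/h$ converges uniformly to a Jacobi field $c_i\phi$. Graphs that share a bubble come within $O(r)$ of each other, so all the $c_i$ are equal by connectedness. They vanish because $M_k$ meets $S_k$, and this contradicts the definition of $h$. So $h\leq C\bar h$. The second bound in \eqref{height} follows from \eqref{split} and the embedding $W^{2,p}\subset W^{1,3}$, with $p=6/5$ for $n=2$ and $p=3/2$ for $n=3$.

Outside $\bigcup_j\Sigma_k^{j,R'}$, $|T|$ is uniformly small when $R'$ is large. The regions of the small bubbles have area $o(r^n)$. So \eqref{height} implies
\begin{equation}\label{tail}
\lim_{R'\to\infty}\limsup_{k\to\infty}\ r^{-n}\int_{M_k\setminus\bigcup_{j\text{ large}}\Sigma_k^{j,R'}}|T|^4=0.
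\end{equation}

\emph{Step 3: the section $t\psi$.} Let $V$ be the potential of the stability operator of $S_k$. Put $\cB=|u_i|+|\nabla u_i|+|\nabla^2u_i|$ where $M_k$ is the graph of $u_i$, and $\cB=1/r_j$ on the remaining bubble regions. Minimality and the Riccati equation for the level sets of $t$ give $\Delta t=-Vt+O(t^2+|T|^2)$. Also $L\psi=V\psi+O(\cB)$. On the graphs this follows by differentiating $\cM(u_i+c)$ in $c$, and on the bubble regions it follows from \eqref{psi}. Hence
\[
\cF\coloneqq\Delta t+t\psi L\psi\qquad\text{and}\qquad\cF'\coloneqq\psi\Delta t+tL\psi
\]
are both $O(t^2+|T|^2+|t|\cB)$. By \eqref{height} and \eqref{split},
\begin{equation}\label{errors}
\|\cF\|_{8/7}+\|\cF'\|_{8/7}\leq Cr^{4/3}\quad(n=2),\qquad\|\cF\|_{3/2}+\|\cF'\|_{3/2}\leq Cr^2\quad(n=3).
\end{equation}
Using \eqref{product}, for any function $\zeta$ we have
\begin{equation}\label{tpsi}
L(t\psi)=2T\cdot\nabla\psi+\cF',\qquad Q(\zeta\psi,t\psi)=-\int|T|^2\,T\cdot\nabla\zeta-\int\zeta\cF.
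\end{equation}
Moreover $|\nabla\psi|\leq C|T|(1+|A|)$, since $E$ is in the kernel of the ambient Hessian of $t$.

\medskip
\emph{Step 4: the test section.} On a large bubble $\Sigma^j\subset\R^n\times\R$, we use $t,\psi,T$ for the corresponding Euclidean quantities. Let $\xi^j=\langle(x,0),\nu\rangle$, which lies in $\cH(\Sigma^j)$ by \eqref{end}. The function $t\psi+\xi^j$ is the Jacobi field of a dilation, so $L\xi^j=-2T\cdot\nabla\psi$. Choose $\tilde\xi^j\in C_c^\infty(\Sigma^j)$ within $\eta$ of $\xi^j$ in $\cH(\Sigma^j)$. Let $\xi_k$ be the sum of the functions $r\tilde\xi^j(\cdot/r)$, transplanted to $M_k$. Define
\[
v=t\psi+\xi_k,\qquad Y_k=\R v,\qquad|v|_*=r^{n/2}.
\]
In the rest of the proof, sums over $j$ run over the large bubbles.

Let $\|f_k\|_k\leq1$, with limit $f$ as in Section \ref{sec:limits}. By \eqref{errors}, $\int f_k\cF'=o(r^{n/2})$. On any region, the integral of $|f_kT\cdot\nabla\psi|$ is at most $C(\int|T|^4)^{1/2}$, taken over that region. So \eqref{tail} and \eqref{tpsi} give
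\begin{equation}\label{pairing}
r^{-n/2}Q(t\psi,f_k)\to-\sum_j\int_{\Sigma^j}2f^j\,T\cdot\nabla\psi=-\sum_jQ(\xi^j,f^j).
\end{equation}
Thus $r^{-n/2}Q(v,f_k)\to\sum_jQ(\tilde\xi^j-\xi^j,f^j)=O(\eta)$. This is the second condition in \eqref{positive}.

Let $n=2$ and $\zeta\psi\in X_k$. By \eqref{tpsi}, \eqref{height}, \eqref{errors} and \eqref{zeta},
\[
|Q(\zeta\psi,t\psi)|\leq Cr\Big(\sup_{U_k(\delta,R)}|T|^{3/2}+o(1)\Big)\|\nabla\zeta\|_2.
\]
Proposition \ref{normal} controls $Q(\zeta\psi,\xi_k)$, because $\|\xi_k\|_k\leq Cr$. This proves \eqref{cross}.

\medskip
\emph{Step 5: the value of $Q(v)$.} Use \eqref{tpsi} with $\zeta=t$, and \eqref{pairing} with $f_k=r^{-n/2}\xi_k$. We find
\begin{equation}\label{Qv}
r^{-n}Q(v)=\sum_je_j-r^{-n}\int t\cF+O(\eta^2)+o(1),\qquad e_j=-\int_{\Sigma^j}|T|^4-Q(\xi^j).
\end{equation}
On $\Sigma^j$ the function $t$ is harmonic, so $\int t\psi L(t\psi)=-\int t\,T\cdot\nabla|T|^2=\int|T|^4$. Also $Q(\xi^j)=\int\xi^jL(t\psi)$. Green's formula for the Jacobi field $t\psi+\xi^j$ therefore gives
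\[
e_j=-\int(t\psi+\xi^j)L(t\psi)=\lim_{\rho\to\infty}\int_{|x|=\rho}t\psi\,\partial_\rho\xi^j-\xi^j\partial_\rho(t\psi).
\]
On an end \eqref{end}, the leading terms of $t\psi$ and $\xi^j$ are $b+aG$ and $-a|x|^{2-n}$, up to a common sign. Summing over the ends,
\begin{equation}\label{ej}
e_j=2\pi\sum a^2\quad(n=2),\qquad e_j=4\pi\sum ab=\int_{\Sigma^j}|T|^2\quad(n=3).
\end{equation}
In both cases $e_j>0$, since $t$ would be constant if every $a$ vanished. For $n=2$ we have $\int t\cF=O(r^{3/4+4/3})=o(r^2)$, and the proof is complete.

\medskip
\emph{Step 6: the cubic term for $n=3$.} Now $\int t\cF$ has the same order as the main term. By \eqref{split}, $\bar u_i/r$ converges uniformly to a Jacobi field $c_i\phi$, and $u_i/r\to c_i\phi$ smoothly away from $\cI$. Expand
\[
\cM(u)=L_{S_k}u+\cM_2(u)+O\big((u^2+|\nabla u|^2)(|u|+|\nabla u|+|\nabla^2u|)\big).
\]
In Fermi coordinates the quadratic part satisfies $|\cM_2(u)|\leq C(u^2+|\nabla u|^2+|u||\nabla^2u|)$. Let $\gamma$ be the limit of $\int\phi\cM_2(\phi)$. Away from $\cI$, and up to cubic terms, $\cF$ equals $\psi L(t\psi)$, which in turn equals $D\cM(u_i)u_i-\cM(u_i)=\cM_2(u_i)$. By \eqref{errors}, $r^{-3}t\cF$ is uniformly integrable. Hence
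\begin{equation}\label{cubic}
r^{-3}\int t\cF\to\gamma\sum_ic_i^3.
\end{equation}

Next, rescale the graph of $u_i$ by $1/r$ about points of $S_k$ tending to some $x\in M_\infty$. As $\|w_i\|_6\leq Cr^{3/2}$, the limit differs from the constant $c_i\phi(x)$ by an $L^6$ function. The limit is either a filled end of a large bubble or a horizontal plane, so its height at infinity is $c_i\phi(x)$. This has three consequences.
\begin{enumerate}
\item[(a)] The end of a large bubble $\Sigma^j$ on the $i$th graph has $b=c_i\phi(y_j)$. In particular the $c_i$ are not all equal, by the maximum principle on $\Sigma^j$.
\item[(b)] Graphs joined by a small bubble have equal $c_i$. Indeed, by \eqref{apart} their limits about that bubble are planes.
\item[(c)] $\min c_i\leq0\leq\max c_i$. Indeed, $M_k$ meets $S_k$, and each large bubble lies between the heights of its ends.
\end{enumerate}

Let $a_{ij}$ be the coefficient $a$ of the end of $\Sigma^j$ on the $i$th graph, or $0$ if there is no such end. Put $F_i=4\pi\sum_ja_{ij}\phi(y_j)$. By (a) and \eqref{ej}, $\sum_je_j=\sum_ic_iF_i$.

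Let $\phi_k\to\phi$ be the first eigenfunction of $S_k$, with $L_{S_k}\phi_k=\beta_k\phi_k$. Multiply $\cM(u_i)=\mu_i$ by $r^{-2}\phi_k$, and integrate over $S_k$ minus the balls of radius $R'r$ about the large bubbles attached to this graph. Let $k\to\infty$ and then $R'\to\infty$. The boundary terms in Green's formula tend to $-F_i$. The quadratic term tends to $\gamma c_i^2$, by uniform integrability. The balls of radius $R'r_j$ about the small bubbles contribute $O(r_j^2/r^2)$ to the remainder and to $\mu_i$. Elsewhere the remainder contributes at most $o(1)+Cr^{-2}\sup|\nabla u_i|\,\|\nabla u_i\|_3\|u_i\|_{W^{2,3/2}}$, which vanishes in the limit together with the slope. As some $c_i$ is nonzero, $\beta_k/r$ converges to a number $\beta$, and
\begin{equation}\label{flux}
\beta c_i+\gamma c_i^2=F_i\quad\text{for all }i.
\end{equation}
Combining this with \eqref{Qv} and \eqref{cubic}, the terms in $\gamma$ cancel:
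\[
r^{-3}Q(v)=\beta\sum_ic_i^2+O(\eta^2)+o(1).
\]

It remains to show that $\beta>0$. Let $c^+=\max c_i$. On an end attached to a graph with $c_i=c^+$, the harmonic function $b-t$ is positive. Comparison with the subharmonic function $|x|^{-3/2}$ near infinity gives $a>0$. By connectedness and (b), at least one large bubble has such an end. So $F_i>0$ for some $i$ with $c_i=c^+$. By (c) and \eqref{flux}, $c^+>0$ and $\beta+\gamma c^+>0$. In the same way, $c^-=\min c_i$ satisfies $c^-<0$ and $\beta+\gamma c^->0$. The affine function $\beta+\gamma c$ is therefore positive at $c=0$.
\end{proof}

\section{Proof of the Theorem}

We prove the inequalities here, and give the examples in Section \ref{sec:sharp}. It suffices to show that every subsequence has a further subsequence on which they hold. We may treat the components of $M_k$ separately, as their number is bounded. Proposition \ref{coercive} deals with the components that carry no bubble, and with the case $H=0$, $n\geq4$. So let $M_k$ be connected, with $J\geq1$.

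Take $W_k$ from Proposition \ref{coercive}. Take $X_k$ from Proposition \ref{normal} if $n=2$, and put $X_k=0$ otherwise. Take $Y_k$ from Proposition \ref{tangent} if $H>0$, and from Proposition \ref{dilation} if $H=0$. For $f\in W_k$, $v'\in X_k$ and $v\in Y_k$, \eqref{positive} and \eqref{cross} give
\[
Q(f+v'+v)\geq(c-2\theta)\big(\|f\|_k^2+|v'|_*^2+|v|_*^2\big),
\]
where $c>0$ is independent of $\theta$. Choose $\theta<c/2$. Then the sum $W_k+X_k+Y_k$ is direct, and $Q$ is positive definite on it. Therefore
\[
\cN(M_k)\leq\cN_\infty-\dim X_k-\dim Y_k.
\]
We have $\dim X_k=J$ if $n=2$. If $H=0$, then $\dim Y_k=1$. If $H>0$, then $\dim Y_k=\sum_j\operatorname{rank}D_j\geq J$ by \eqref{D}. This proves \eqref{mainineq}, and with \eqref{catenoid} it proves \eqref{cmcineq}. \qed

\bigskip

Corollary \ref{surfaces} follows, because $\cN(M_\infty)=1$ by Step 1 of Proposition \ref{dilation}. For $m=2$ every bubble has two ends, and so is a catenoid.

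\section{Sharpness}\label{sec:sharp}

\subsection{Minimal Hypersurfaces}

We join two copies of a hypersurface by exact rotational necks, and correct the mean curvature by a small change of metric, in the spirit of \cite{CD}.

Let $(S,g_S)$ be a closed connected $n$-manifold containing $J$ disjoint copies of the cap $\{\rho<1\}$ of the unit sphere, with polar coordinates $(\rho,\omega)$. Let $\phi>0$ be a smooth function equal to $\cos\rho$ on each cap. Give $N=S\times(\R/2\pi\mathbb Z)$ the metric $g_0=g_S+\phi^2dt^2$. Over a cap this is the round metric of $S^{n+1}$, through
\[
(X_1,\ldots,X_{n+2})=(\omega\sin\rho,\ \cos\rho\cos t,\ \cos\rho\sin t).
\]
The rotational minimal hypersurface with waist $\{\rho=\tau,\ t=0\}$ consists of the graphs $t=\pm u(\rho)$, where
\[
\frac{u'\cos\rho}{\sqrt{1+u'^2\cos^2\rho}}=\frac{\sin^{n-1}\tau\cos\tau}{\sin^{n-1}\rho\cos\rho},\qquad u(\tau)=0.
\]
After rescaling by $1/\tau$, it converges to a catenoid as $\tau\to0$. The height $h=u(1)$ is comparable to $\tau|\log\tau|$ if $n=2$, and to $\tau$ if $n\geq3$. On $[1/4,1]$ we have $u-h=O(\tau^{n-1})=o(h)$ in every $C^l$ norm.

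Interpolate between $u$ and $h$ on $1/2\leq\rho\leq3/4$, and extend $u$ by $h$ over the rest of $S$. Let $M_\tau=\{t=\pm u\}$, with $\nu$ pointing out of the region between the graphs. Its mean curvature $\cM$ is $O(\tau^{n-1})$ and is supported over the interpolation annuli. Put $\psi=\langle\partial_t,\nu\rangle$. Define $a$ on $S$ by $2na=\cM\psi/u$, evaluated on the upper graph. Then $a=O(\tau^{n-1}/h)\to0$ smoothly. Fix a smooth $b\geq0$ supported outside the caps, with $b=0$ if $n\leq3$. Set
\[
g_\tau=e^{2F}g_0,\qquad F=\chi(|t|)\big(a(t^2-u^2)-b(t^2-u^2)^2\big).
\]
On $M_\tau$ we have $F=0$ and $n\,\nu(F)=\cM$, so $M_\tau$ is $g_\tau$-minimal. The metrics converge smoothly, and $M_\tau$ bubble converges to two copies of $S\times\{0\}$ and $J$ catenoids. The limit has the positive Jacobi field $\phi$, so $\cN(\hat M)=2$. The right-hand side of \eqref{mainineq} is thus $(n+1)J+1$ for $n\leq3$, and $(n+1)J+2$ for $n\geq4$. We exhibit that many independent, mutually $Q$-orthogonal functions with $Q\leq0$.

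\begin{enumerate}
\item Each catenoid provides a radial function with $Q<0$, which is even in $t$ and supported in $\rho\leq R\tau$, for a fixed $R$.
\item On the upper graph, $X_{n+2}=\cos\rho\sin u$ vanishes at the waist, and is larger at $\rho=1/4$ than at $\rho=1/2$. So it has a critical point at some $\rho_0\in(\tau,1/2)$, where $M_\tau$ is tangent to a level set of $X_{n+2}$. The Killing fields $X_{n+1}\partial_i-X_i\partial_{n+1}$, $i\leq n$, preserve $X_{n+2}$. Their normal components are therefore Jacobi fields that vanish at $\rho=\rho_0$. They have the form $\kappa(\rho)\omega_i$, with $\kappa(\tau)\neq0$. Extending them by zero beyond $\rho_0$ gives $nJ$ even functions with $Q=0$.
\item The function $\psi$ is odd. Translating $M_\tau$ in $t$ shows that $L\psi=-n\,\nu(\partial_tF)$. On the upper graph,
\[
\nu(\partial_tF)=(2a-8bh^2)\nu(t)+O(\tau^{2n-2}),\qquad\psi\,\nu(t)=1+o(1)\ \text{ where }a\text{ or }b\text{ is nonzero}.
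\]
By the first variation formula for $\partial_t$, the integral of $\cM\psi$ over the upper graph is $-J|S^{n-1}|\sin^{n-1}\tau\cos\tau$. Hence
\[
Q(\psi)=-\big(2J|S^{n-1}|+o(1)\big)\frac{\tau^{n-1}}h-16nh^2\int_Sb<0.
\]
\item Let $n\geq4$. Let $\zeta=1-\chi(\rho/(R\tau))$ on the caps, and $\zeta=1$ elsewhere. The even function $\zeta|\psi|$ satisfies
\[
Q(\zeta|\psi|)=Q(\psi)+\int\psi^2|\nabla\zeta|^2\leq-16nh^2\int_Sb+C\tau^{n-2}.
\]
This is negative if $\int_Sb$ was chosen large enough.
\end{enumerate}
Any two of these functions have disjoint supports, opposite parity, or different spherical harmonics on their common support. So they are orthogonal both in $L^2$ and for $Q$, and equality holds in \eqref{mainineq}.

For $n\neq4$ the metric can be taken independent of $k$. If $n\geq5$, first replace $b$ by $\tau^{1/2}b$. Then translate $M_{\tau_k}$ to height $2^{-k}$, and cut off its conformal factor $F_k$ to the slab $|t-2^{-k}|<2^{-k-2}$. Choose $\tau_k$ so small that $\|F_k\|_{C^k}\leq2^{-k}$, and use the metric $e^{2\sum F_k}g_0$.

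\subsection{CMC Hypersurfaces}

We insert a neck where a cylinder in a flat torus touches itself, by a gluing argument of the usual kind (cf.\ \cite{MPP}). For $n=2$, doubly periodic surfaces of this type go back to Lawson \cite{L}.

Take $H=1$ and $N=\R^{n+1}/(3J\mathbb Z\times\mathbb Z^{n-1}\times(2+2h)\mathbb Z)$, with $h=h(\tau)\to0$ chosen below. Let $Z$ be the cylinder $x_1^2+(t-1-h)^2=1$. Its stability operator is $\Delta+1$, so $\ind(Z)=1$ and $\nul(Z)=2$. We work with objects invariant under the reflections in all the coordinate hyperplanes. Neither $Z$ nor the catenoid has a nonzero invariant element in its null space.

Near the origin, $Z$ consists of two graphs $\pm(h+O(\rho^2))$, where $\rho=|x|$. Let $\pm u_\tau(\rho)$ describe the catenoid of waist radius $\tau$. If $n\geq3$, let $h=u_\tau(\infty)$. If $n=2$, let $\Gamma$ be the invariant Jacobi field on $Z$ minus the two points over $x=0$, with $\Gamma=\log\rho+c_0+O(\rho)$ at these points. In this case let $h=\tau\log(2/\tau)-\tau c_0$, and displace $Z$ by $\tau\Gamma$ along its inward normal.

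In both cases the two graphs differ from $\pm u_\tau$ by $O(\tau^{5/4})$ on $\tau^{3/4}\leq\rho\leq2\tau^{3/4}$, with scale invariant bounds on derivatives. Interpolate there, and use the catenoid further inside. This gives an embedded hypersurface $Z_\tau$. Extend $\rho$ to a positive invariant function on it, and let $\|\cdot\|_{l,\alpha}$ denote the H\"older norms taken at scale $\rho$. The mean curvature of $Z_\tau$ satisfies $\|\rho^2(H_{Z_\tau}-1)\|_{0,\alpha}\leq C\tau^{5/4}$.

With $\lambda=|\log\tau|$, we claim that invariant functions satisfy
\begin{equation}\label{inverse}
\|f\|_{2,\alpha}\leq C\lambda^2\|\rho^2Lf\|_{0,\alpha}.
\end{equation}
If not, Schauder estimates give a sequence with $\tau\to0$, $\sup|f|=1$, $\|f\|_{2,\alpha}\leq C$ and $\rho^2Lf=o(\lambda^{-2})$. Its limit on $Z$ is a bounded invariant Jacobi field, hence zero. On $2\tau\leq\rho\leq\delta$, both the slope and $\rho|A|$ are $O(\rho+\tau/\rho)$. So the Euclidean Laplacian satisfies
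\[
\rho^2|\Delta f|\leq o(\lambda^{-2})+C(\rho^2+\tau^2/\rho^2)
\]
there. If $n\geq3$, the barriers $\log(1/\rho)$, $\delta^2-\rho^2$ and $(\tau/\rho)^{1/2}$ give
\[
|f|\leq o(1)+C\delta^2+C(\tau/\rho)^{1/2}.
\]
The limit on the catenoid is thus a decaying invariant Jacobi field, hence zero. If $n=2$, that limit is zero because it is bounded and invariant. The barriers $\lambda^2-\log^2\rho$, $\delta^2-\rho^2$ and $R^{-2}-\tau^2/\rho^2$ then give $|f|\leq o(1)+C(\delta^2+R^{-2})$ on $R\tau\leq\rho\leq\delta$. In both cases $f\to0$ uniformly. This contradiction proves \eqref{inverse}.

For normal graphs over $Z_\tau$ with $\|f\|_{2,\alpha}=o(\tau)$, the nonlinear part $\mathcal R$ of the mean curvature satisfies, by scaling,
\[
\|\rho^2(\mathcal R(f)-\mathcal R(f'))\|_{0,\alpha}\leq C\tau^{-1}(\|f\|_{2,\alpha}+\|f'\|_{2,\alpha})\|f-f'\|_{2,\alpha}.
\]
Since $\tau^{1/4}\lambda^4\to0$, the contraction principle gives an invariant $f$ with $\|f\|_{2,\alpha}\leq C\tau^{5/4}\lambda^2=o(\tau)$ whose graph $M_\tau$ has mean curvature $1$. This graph is embedded, and it bubble converges to $(Z,\mathcal C)$.

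By \eqref{lower}, $\ind(M_\tau)\geq2$. The translations of the torus give $\nul(M_\tau)\geq n+1$, as their normal components are independent on the catenoid. Thus $\cN(M_\tau)\geq n+3=\cN(Z)+n$, which is equality in \eqref{mainineq} with one bubble. The union of $J$ disjoint translates in the $x_1$ direction gives equality with $J$ bubbles. This completes the proof of Theorem \ref{main}. \qed

\end{document}
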